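# The rate of valley production in aging spin glasses: a crossover from one to two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy and barrier records divide the trajectory of an aging system into valleys. In simulations of spin glasses their number grows as $\alpha\ln t$, and $\alpha$ rises from about 1 to about 2 with the number of spins $N$. This size dependence is derived for the Gaussian Edwards–Anderson model in every dimension, in a low temperature limit with $\ln t/(NT)$ fixed. Three results are proved. (1) The record barrier exceeds $T\ln t$ by an amount of order $(NT^3\ln t)^{1/2}$. (2) The rate is $\alpha=1+\theta_+/\theta_-$, where $\theta_\pm$ are the tail exponents of the upward and downward thermal fluctuations. The errors in this formula are summable over the octaves of $\ln t$ on cubic lattices, and vanish in long bars. (3) For the chain, $\alpha=\max\{1,\,2/(1+\sqrt{\ln t/A})\}$ with $A=\frac{\sqrt\pi}{6}\arcsin(\frac13)\,NT$.

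## Introduction

A glassy system relaxes ever more slowly after a quench. Sibani and Dall [1] proposed to extract the landscape behind this slowing down from the energy time series alone, with records marking the entry into and the exit from a valley. In spin glasses they found that the number of valleys grows as $\alpha\ln t$. The rate $\alpha$ was close to 1 in small systems and close to 2 in very large ones, with little dependence on temperature or dimension.

The method has since been applied to other lattices and dynamics [2–6], and it supports the description of aging known as record dynamics [7,8]. There $\alpha$ is a free parameter, interpreted as the number of regions which produce records independently. Whether it stays bounded was left open in Ref. [3]. To our knowledge, neither the values 1 and 2 nor the crossover between them has been derived.

Below we derive them from the spin dynamics, with no assumption on the landscape. The price is a joint limit of large size, low temperature and long time.

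## Method

Let $H$ be the energy in units of $T$. Following Ref. [1], we track

$$E(t)=\min_{s\le t}H(s),\qquad B(t)=\max_{s\le t}\,[H(s)-E(s)].$$

A decrease of $E$ is an energy record, and an increase of $B$ is a barrier record. Each maximal run of barrier records, uninterrupted by an energy record, marks one valley boundary. The number of runs begun by time $t$ is $n_V(t)$.

We compare $H$ with the energy of a set $S$ of independent two-level systems. These have gaps $x_i>0$ and occupations $\eta_i\in\{0,1\}$ of mean $p_i=1/(1+e^{x_i})$. Put

$$X=\sum_{i\in S}x_i(\eta_i-p_i),\qquad \Psi(\theta)=\ln\mathbb E\,e^{\theta X},\qquad I(\theta)=\theta\Psi'(\theta)-\Psi(\theta),$$

$$R_\pm(\ell)=\inf_{\theta>0}\frac{\Psi(\pm\theta)+\ell}{\theta},\qquad R=R_++R_-.\tag{1}$$

The minimizers $\theta_\pm(\ell)$ solve $I(\pm\theta_\pm)=\ell$. For $\ell\ge A:=\sum_i\ln(1+e^{-x_i})$ we have $\theta_-=\infty$, and $-R_-$ is the lowest possible value of $X$. The functions $R_\pm$ are concave, with $R_\pm'=1/\theta_\pm$.

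In a time $e^\ell$ the signal $X$ sweeps a range $R(\ell)$. If each valley raises the record by $1/\theta_+$ on average, the logarithmic rate is

$$\alpha_S(\ell)=\theta_+R'=1+\frac{\theta_+(\ell)}{\theta_-(\ell)}.\tag{2}$$

This argument is only a motivation. We prove Eq. (2) for the interacting system, where avalanches keep changing $S$.

## Model

We take $\mathcal H=TH=-\sum_{\langle ij\rangle}J_{ij}s_is_j$ with independent standard Gaussian couplings. The $N$ spins fill a periodic $d$-dimensional box with all sides at least 12. They start as independent fair signs and follow heat-bath dynamics: each site has a Poisson clock of unit rate, and when it rings the spin flips with probability $1/(1+e^{\Delta H})$.

Fix $0<a\le1/8$ and $\lambda>0$, and let $N\to\infty$ with

$$m:=NT=N^a,\qquad t=e^{\lambda m},\qquad q:=\ln m,\qquad K:=q^2 .$$

At a given age and temperature, small $\lambda$ means a large system.

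The *cost* of a flip is $|\Delta H|$. We use the following terms.

- A flip is *soft* if it costs at most $mq$, and *hard* otherwise.
- A site $i$ is *warm* if some pattern of its neighbors makes its flip soft. That cost is denoted $x_i$. The spin is *soft* while this pattern or its reverse is present, and $\eta_i=1$ then denotes its upper state.
- A soft spin is *free* if no neighbor can flip downhill in either of its two states. Otherwise it is a *trigger*.
- A *shock* is a hard flip within distance 2 of a warm site. A *stint* is the time between two consecutive shocks, or before the first.

"Whp" means with probability tending to one, over both couplings and dynamics. Constants $c,C,c_0,c_1$, and those implied by $\asymp$, depend only on $d$ and $a$. Constants in $O(\cdot)$ and $o(\cdot)$ may also depend on $\lambda$.

## Results

Let $S_0$ be the set of free spins at time $t$. The measured and predicted rates over one octave of $\ln t$ are

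$$\hat\alpha_\lambda=\frac{n_V(t^2)-n_V(t)}{\ln t},\qquad \bar\alpha_\lambda=\frac1{\lambda m}\int_{\lambda m}^{2\lambda m}\alpha_{S_0}(\ell)\,d\ell .$$

The disturbance of the thermally active spins is measured by

$$\Omega_\lambda=\frac1{(1+\lambda)m}\sum_{\rm shocks}w(x_i),\qquad w(x)=e^{-c_1x/\sqrt{1+\lambda}}.$$

The sum runs over the shocks in $[t^{c_0},t^3]$, and $i$ is the warm site near the shock. The small constants $c_0,c_1$ are fixed in Step 3.

**Theorem.** *In every dimension $d\ge1$ the following hold.*

*(i) Whp, $B(t)-\ln t\asymp\sqrt{NT\ln t}$.*

*(ii) Whp, $1\le\bar\alpha_\lambda<2$ and*

$$\min\{1,|\hat\alpha_\lambda-\bar\alpha_\lambda|\}+\Big|\frac{B(t)}{R^{S_0}(\ln t)}-1\Big|\le C\,\Omega_\lambda+o(1).$$

*(iii) For every box shape, cubes included, and every $n$,*

$$\limsup_{N\to\infty}\sum_{j=-n}^{n}\mathbb E\min\{1,\Omega_{2^j}\}\le C .$$

*The rate has the limiting values 2 and 1, in the sense that*

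$$\limsup_{N\to\infty}\sum_{j=0}^n\mathbb E\min\{1,|\hat\alpha_{2^{-j}}-2|\}\le C,\qquad \limsup_{N\to\infty}\mathbb E\min\{1,|\hat\alpha_\lambda-1|\}\le\frac C{\sqrt\lambda}.$$

*(iv) If the box has a cross-section of $o(\ln N)$ sites, then $\Omega_\lambda\to0$ in probability for every $\lambda$. For $d=1$, the functions in (ii) are asymptotically*

$$\alpha=\max\Big\{1,\frac2{1+y}\Big\},\qquad R=\begin{cases}4Ay,&y\le1,\\ A(1+y)^2,&y\ge1,\end{cases}\tag{3}$$

*where $y=\sqrt{\ell/A}$ and $A=\frac{\sqrt\pi}6\arcsin(\frac13)\,NT$.*

Steps 1–4 reduce the energy within a stint to that of the free spins. Step 5 finds the barrier, Step 6 counts the valleys, and Step 7 bounds $\Omega_\lambda$.

The expected number of hard uphill flips before $t^4$ is at most $Nt^4e^{-mq}\to0$. We therefore suppress such flips from now on.

### Step 1. Warm sites

**Lemma 1.** *Whp:*

*(a) Within distance 6 of a warm site, every possible flip other than its own soft flip costs more than $m^4$.*

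*(b) Each subinterval of $[0,mq]$ of length $m^{-1/2}$ contains $x_i$ for at most $C\sqrt m$ warm sites, and for at least $c\sqrt m$ sites which are free at all times.*

*(c) A stint beginning at a time $s\in[m,t^3]$ lasts at most $3sK/m$.*

*Proof.* A possible local field is a linear form $\sum_j\pm J_{ij}$. Two such forms, distinct up to sign, have a bounded joint density. The expected number of violations of (a) is thus at most $CN(Tmq)(Tm^4)=Cm^7q/N\to0$.

Call a bond *locked* if it is initially satisfied and its $|J|$ exceeds, by at least 1, the sum of the other $|J|$ at each endpoint. Its two spins never flip (compare Ref. [9]). A warm site whose neighbors are all locked to outward partners, in the soft pattern, is free forever. This has probability at least $cT\,dx$ for $x_i\in dx$, while being warm has probability at most $CT\,dx$. These events have a finite range of dependence, so Chernoff bounds give (b).

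For (c), consider adjacent sites $i,j$ whose other neighbors are all locked. Their energy is $-Js_is_j-h_is_i-h_js_j$. Require $s_i=s_j=1$ initially, $1\le J\le2$, $|h_j|\le\frac12$ and $2(J+h_i)=Tx_i$. Spin $j$ can flip only after $i$ has flipped up, and its flip is a shock. As in (b), each unit interval of $x_i$ contains at least $cm$ disjoint such pairs, and they evolve independently.

A pair with $x_i\in[\ln s,\ln s+1]$ produces its shock during $[s,s+sK/m]$ with probability at least $cK/m$. This interval therefore lacks a shock with probability at most $e^{-cK}$. A union bound over $O(m^2)$ intervals gives (c). ∎

By (a), the free set $S$ is constant during a stint, and a shock changes it by at most one site. The neighbors of a free spin have zero flip rate throughout the stint. Hence, given the initial state of a stint, *the free spins are independent two-level systems, independent of the other spins and of the length of the stint*. Each $\eta_i$ is redrawn with mean $p_i$ whenever its clock rings.

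### Step 2. The number of shocks

**Lemma 2.** *Let $F_i$ be the total number of shocks near the warm site $i$. For $f\ge0$, with the expectation restricted to the event in Lemma 1(a),*

$$\mathbb E\sum_{i\ \rm warm}f(x_i)F_i\le Cm\int_0^{mq}f(x)\,dx.\tag{4}$$

*Proof.* We adapt the weighted energy used for majority dynamics [10,11], working with $\mathcal H$ rather than $H$. Condition on $i$ being warm, with given pattern and cost. It suffices to show that $F_i$ has bounded conditional mean.

Call a site $k$ *good* if it is farther than 3 from $i$, if $\sum_l|J_{kl}|\le1/\delta$, and if all possible local fields at $k$ and its neighbors have modulus at least $\delta$. Let $\nu(k)$ be the least number of good sites on a path from $i$ to $k$, endpoints included. Put $\omega_k=(1+\delta^2)^{-\nu(k)}$, and give each bond $e$ the larger weight $\omega_e$ of its endpoints.

Outside the ball around $i$, bad sites have a finite range of dependence and a density which vanishes with $\delta$. For small fixed $\delta$, counting self-avoiding paths shows that $\nu(k)\le{\rm dist}(i,k)/2$ has exponentially small probability. Hence $G=\sum_e\omega_e(1+|J_e|)$ has bounded moments of every order.

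Now weight each bond energy by $\omega_e$. The bonds at a good site have weights in $[\omega_k,(1+\delta^2)\omega_k]$. A flip there changes the weighted energy by at most $\omega_k(-2\delta+2\delta^2/\delta)=0$. At a bad site all bonds have weight $\omega_k$, and the change is $\omega_k\Delta\mathcal H$.

A warm site $k$ and its neighbors are bad and share one weight. Between flips of those neighbors, the soft flips of $k$ alternate in direction and add at most $Tx_k$. Each flip of a neighbor releases more than $2Tx_k$. Therefore

$$\tfrac12\sum_{\text{hard flips at bad sites }k}\omega_k|\Delta\mathcal H|\le 2\sum_e\omega_e|J_e|+\sum_{k\ \rm warm}\omega_kTx_k\le CG.$$

All sites within distance 3 of $i$ have weight 1. Let $g$ be the second smallest possible $|\Delta\mathcal H|$ at these sites, with $i$ excluded and patterns taken up to sign. At most $CG/g$ flips at these sites release $g$ or more.

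Suppose the one cheaper pattern belongs to a site $k$ within distance 2. Two consecutive flips of $k$ are both downhill, so they can both use this pattern only if every neighbor of $k$ has flipped in between. One of those neighbors differs from $i$. Also, $i$ makes at most one hard flip between flips of its neighbors. Thus $F_i\le C(1+G/g)$.

The local field at $i$ and any two distinct forms at other sites are linearly independent. This gives $P(g<u)\le Cu^2$ conditionally, and Hölder's inequality bounds $\mathbb E\,G/g$. ∎

Three consequences hold whp. First, there are at most $m^2K$ shocks, and at most $mK^2$ near sites with $x_i\le K$.

Second, the same bookkeeping with unit weights shows that $H$ never rises by more than $\sum_kx_k\le Cm^3q^2<m^4$ over any time interval. So *every shock is an energy record*.

Third, it shows that there are at most $CN^2$ hard flips. Call a time *busy* if a hard downhill flip is possible, and *calm* otherwise. Such flips have rate at least $\frac12$, so the total busy time is at most $N^3$.

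### Step 3. Extremes of the free spins

All estimates here are uniform over sets $S$ of warm sites which contain the permanently free ones. By Lemma 1(b), for $\theta$ in a compact subset of $(-\infty,1)$ and large $N$,

$$\Psi''(\theta)=\sum_i\frac{x_i^2}{4\cosh^2[(1-\theta)x_i/2]}\asymp\frac m{(1-\theta)^3},\qquad I(\theta)=\int_0^\theta u\Psi''(u)\,du\asymp\frac{m\theta^2}{(1-\theta)^2}.$$

For $0<u<1$, the difference $\Psi''(u)-\Psi''(-u)$ is positive and of order $m$. Hence, for $\ell=O(m)$,

$$\theta_+<\theta_-,\qquad \frac1{\theta_+}-1\asymp\sqrt{\frac m\ell},\qquad R_+-\ell\asymp\sqrt{m\ell},\qquad R_-\asymp\min\{\sqrt{m\ell},m\}.\tag{5}$$

Choose $c_0$ so that $R^S(2c_0\lambda m)\le\frac12R^{S'}(\lambda m)$ for all $S,S'$, and let $\mathcal W=[c_0\lambda m,3\lambda m]$. The same asymmetry gives an $\epsilon=\epsilon(\lambda)>0$ with

$$1/\theta_+-1/\theta_-\ge6\epsilon\quad\text{on }\mathcal W.\tag{6}$$

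Next we bound the effect of changing $S$. With $\kappa=\min\{1,\sqrt\lambda\}$, we have on $\mathcal W$

$$\theta_+\asymp\kappa,\quad 1-\theta_+\asymp(1+\lambda)^{-1/2},\quad I'(\theta_+)\asymp\kappa(1+\lambda)^{3/2}m,\quad R\asymp\kappa(1+\lambda)m,$$

and $\theta_-\le C\kappa$ for small $\lambda$. For $0<\theta<1$, one spin contributes at most $\min\{\theta^2x^2,1\}e^{-(1-\theta)x}$ to $\Psi(\theta)$ and $\min\{\theta^2x^2,x\}e^{-(1-\theta)x}$ to $I(\theta)$. For $\theta>0$, it contributes at most $\min\{\theta^2x^2,\theta x\}e^{-x}$ to $\Psi(-\theta)$.

If $c_1$ is small, adding or removing a spin therefore changes $R_\pm$ by at most $C\kappa w(x)$, and $\theta_+$ by at most $C\kappa w(x)/[(1+\lambda)m]$. Summed over the shocks in $[t^{c_0},t^3]$, these bounds are

$$V:=C\kappa(1+\lambda)m\,\Omega_\lambda\quad\text{for }R_\pm,\qquad C\kappa\,\Omega_\lambda\quad\text{for }\theta_+.\tag{7}$$

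Now let $X$ be stationary, and let $U_\pm$ be the maximum of $\pm X$ over a time $u\ge1$. Given the ring times, each configuration is in equilibrium, and two values of $\eta_i$ are either equal or independent. Thus $\mathbb E\,e^{\theta X(s)-\theta'X(s')}\le e^{\Psi(\theta)+\Psi(-\theta')}$. The total ring rate is at most $Cm^2q$, so Chernoff and union bounds give

$$P(U_\pm>R_\pm(\ell))\le um^3e^{-\ell},\qquad P(U_+>R_+(\ell),\,U_->R_-(\ell'))\le (um^3)^2e^{-\ell-\ell'}.\tag{8}$$

We need sharper estimates for $u=D:=e^K$.

**Lemma 3.** *Let $u=D$, and let $\ell/m$ lie in a compact subset of $(0,\infty)$.*

*(a) With $h=R_+(\ell)$, the probability $P(U_+>h)$ is of exact order $D\sqrt m\,e^{-\ell}$. Given $U_+>h$, the variable $\theta_+(U_+-h)$ tends in law to a unit exponential and has bounded second moment.*

*(b) For each $\delta>0$ and large $N$,*

$$P(U_\pm>R_\pm(\ell)+\delta q)\le D\sqrt m\,e^{-\ell}\le P(U_\pm>R_\pm(\ell)-\delta q).$$

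*Proof.* (a) We may pass to a subsequence along which $\theta=\theta_+$ and $m^{-1}\sum_i\delta_{x_i}$ converge. Tilt the equilibrium law by $e^{\theta X}$, as in Ref. [12]. The spins remain independent, and $X$ has mean $h$ and variance $\sigma^2$ of order $m$.

Lyapunov's central limit theorem applies. By Lemma 1(b), the characteristic function is at most $e^{-c'm\xi^2}$ in modulus on any bounded set of $\xi$, for some $c'>0$. Fourier inversion then gives the local limit theorem, together with a bound $O(1/\sigma)$ for the mass of any unit interval. Undoing the tilt,

$$P(X>h+z)\sim\frac{e^{-\ell-\theta z}}{\theta\sigma\sqrt{2\pi}}\qquad(z\ge0\text{ fixed}).\tag{9}$$

Let $\mathcal T$ be the time spent above $h$ during $[0,D]$. We use the identity [13]

$$P(U_+>h)=P(X>h)\int_0^D\mathbb E[\,1/\mathcal T\mid X(s)>h\,]\,ds.\tag{10}$$

The times $s$ within 1 of either end contribute at most $2m^3e^{-\ell}$ by (8), which is negligible.

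For the other $s$, the conditional law has density $O(\sqrt m)$ with respect to the tilted law. Chebyshev's inequality then shows that the upward and downward jump rate measures, divided by $m$, converge to deterministic limits. By reversibility, $X(s\pm v/m)-h$ converges to a two-sided compound Poisson process in $v$. By (9), its initial value is exponential with parameter $\theta$.

To control late returns, let $X(s)=h+z$, fix a small $\tau>0$, and put $Q=\sum_ix_i^2(\eta_i+p_i)e^{\tau x_i}$. Each spin is redrawn within a time $v$ with probability $1-e^{-v}$. Hence

$$P(X(s\pm v)>h\mid\eta)\le\exp\{\tau z+(1-e^{-v})(-\tau h+\tau^2Q)\}.$$

Conditionally, $Q=O(m)$ whp, so the bound is at most $e^{\tau z-c'm\min\{v,1\}}$. Integrating over $v\le D$ shows that $m\mathcal T$ converges in law to the finite time $\mathcal T_\infty$ which the limit process spends above zero.

Moreover, $\mathcal T$ is at least the sum of the forward and backward holding times at $s$, truncated at 1. Given $\eta$, these are independent exponentials with rate at most $Cm+\sum_i\eta_i$. Thus $(m\mathcal T)^{-3/2}$ has bounded conditional mean, and (10) gives

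$$P(U_+>h)\sim Dm\,P(X>h)\,\mathbb E[1/\mathcal T_\infty].$$

Replacing $h$ by $h+z$ leaves $\mathcal T_\infty$ unchanged, so (9) yields the order of magnitude and the exponential limit. Finally, $R_+(\ell+v)\le h+v/\theta$. The conditional tail is therefore $O(e^{-v})$ for $v\le m$, and $O(m^3e^{-v})$ beyond by (8). This bounds the second moment.

(b) For the upper sign, apply (a) at $\ell\pm c'\delta q$. The same proof covers the lower sign along subsequences with $\theta_-$ bounded.

If $\theta_-\to\infty$, a shift of $\ell$ by $O(q)$ changes $R_-$ by $o(q)$, so estimates accurate to a power of $m$ suffice. The upper bound is then (8).

For the lower bound, tilt by $e^{-\theta_-X}$. Spins with $\theta_-x_i>10q$ are whp all in their lower state, and they contribute $o(1)$ to the mean of $\theta_-\sum x_i\eta_i$. The other terms are at most $10q$ each. We use Chebyshev's inequality if their total variance is $O(q^2)$, and the Berry–Esseen theorem otherwise. In both cases $|\theta_-(X+R_-)|\le Cq$ has tilted probability at least $m^{-2}$. Hence

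$$P(-X\ge R_-(\ell)-o(q))\ge m^{-C}e^{-\ell}.$$

If $\theta_-=\infty$, this holds because the lowest state has probability $e^{-A}\ge e^{-\ell}$. Sample $X$ at times $m^2$ apart. The samples are independent except on an event of probability $e^{-m^2/2}$, and the claim follows. ∎

### Step 4. The energy within a stint

Call the first $N^4$ time units of a stint *young*, and the remainder *old*.

**Lemma 4.** *Whp, in all stints up to time $t^3$:*

*(a) At old times $s$, $H=H_0+X+Y$ with $H_0$ constant. At calm times $Y=0$. At busy times $0\le Y\le\ln s+K$ and $|X|\le m^{2/3}$.*

*(b) Between two young times, $H$ rises by at most $o(m)$. If the stint has an old part, then $H\ge H_0-o(m)$ at young times.*

*Proof.* (a) A stint that grows old has been calm for a time at least $N^4/2$. After its first calm moment, the next hard flip must occur beside a trigger, and so ends the stint. Each trigger has just one state compatible with calm. Let $r$ be the total rate at which triggers leave these states.

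During a busy period, shocks have rate at least $\frac12$ and the return to calm has rate at most 1. If $r>N^{-3}$, the stint thus grows old with probability at most $e^{-N/6}$.

If $r\le N^{-3}$, the calm states are the lower states. The expected remaining busy time is at most 2, so two triggers are ever up together with probability at most $2r$. There are fewer than $N$ stints, so whp $Y$ is always zero or the cost of a single trigger. The expected number of uphill flips before time $e^k$ with cost above $k+K-1$ is at most $Cme^{-K}$. This bounds $Y$.

Whp there are at most $K$ of these busy periods per stint, each shorter than $K$. They are independent of $X$, which we may take to be stationary in the old part, since whp every free spin has been redrawn by then. By (8), $|X|\le m^{2/3}$ during these periods and at both ends of the old part. The same holds for the part of $X$ with $x_i\le K$.

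(b) The young times form fewer than $N$ stretches, each shorter than $N^5$. Each begins at time 0 or at the end of an old stint, which is a stopping time. Whp, during these stretches no uphill flip costs more than $K$, and no clock rings more than $K$ times in a time $q$.

Let $Z=\sum x_i(\eta_i-p_i)$, summed over all soft spins with $x_i\le K$. Within the young part of a stint, any rise of $H$ is at most that of $Z$. At the start of a stretch $Z\ge-2m^{2/3}$, by (a) or by the random initial condition.

Between shocks $dZ=-Z\,ds+dM$, where the martingale $M$ has jumps of size at most $K$ at rate at most $CmK$. By Freedman's inequality [14], whp $M$ oscillates by at most $m^{2/3}$ on each unit interval. A shock changes $Z$ by at most $K$, and at most $mK^2$ shocks affect it. Let $s_n$ be the times of those shocks in the stretch. For young times $s<s'$ in one stint,

$$H(s')-H(s)\le Cm^{2/3}+K\min\{1,s'-s\}\sum_{s_n\le s}e^{-(s-s_n)}.\tag{11}$$

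This is $o(m)$ if the stint is shorter than $2m^{-1/8}$.

For longer stints we show that a burst of shocks cannot stop abruptly. Divide the stretch into intervals $\mathcal I=[v,v+m^{-1/8}]$, and put $\gamma=1/(20d+10)$. For a warm site $i$, let $\tau_i$ be the first time of the stretch in $[v-\gamma q,v]$ at which a shock near $i$ is possible, say at site $j$.

Let $\mathcal A_i$ be the event that no neighbor of $j$ rings between $\tau_i$ and the end of $\mathcal I$, and that the next ring of $j$ falls in $\mathcal I$ and flips it. Then $P(\mathcal A_i\mid\mathcal F_{\tau_i})\ge m^{-1/4}$. Different $i$ involve disjoint clocks, so

$$\prod_{\tau_i\le s}\frac{P(\mathcal A_i^c\mid\mathcal F_s)}{P(\mathcal A_i^c\mid\mathcal F_{\tau_i})}$$

is a martingale of mean one. The probability that $\sqrt m$ of the $\tau_i$ exist while $\mathcal I$ contains no shock is therefore at most $e^{-m^{1/4}}$. Whp this happens for no $\mathcal I$.

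Apply this to the first interval inside the stint. The sum in (11) is then at most $CK\sqrt m+2m^{1-\gamma}K^2$, so the rise is $o(m)$. The last claim follows by comparing with the start of the old part. ∎

### Step 5. The height of the barrier

Cut the old part of each stint into *units*, each a *gap* of length $m^2$ followed by a *block* of length $D$. An incomplete last unit counts as a gap. Whp every free spin is redrawn in every complete gap. We may thus treat each block as stationary and independent of everything before its unit.

At the start of each stint we reveal the whole path of the non-free spins in it, including its length. We then reveal the free spins unit by unit.

Measure *age* from the start of the stint. Whp, for all stints and all integers $j\in\mathcal W$:

1. In the old part up to age $e^j$, we have $\pm X\le R_\pm(j+10q)$, and in the gaps $\pm X\le R_\pm(j-K/2)$.
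2. If the stint reaches age $e^j$, each of $\pm X$ exceeds $R_\pm(j)-q$ between ages $e^{j-1}$ and $e^j$.
3. No unit before age $e^j$ contains both a value $X>R_+(j-K)$ and a value $-X>R_-(\sqrt m)$.

Properties 1 and 3 follow from (8), since there are fewer than $m^3$ stints and the gaps have total length at most $e^jm^2/D+2D$. By Lemma 3(b), each instance of property 2 fails with probability at most $e^{-c\sqrt m}$.

Every shock is an energy record, so barriers are measured from the minimum of the current stint. Combining this with Lemma 4, we obtain at age $e^j$

$$H_0-E=R_-(j)+O(q),\qquad\text{highest calm barrier of the stint}=R(j)+O(q).\tag{12}$$

The upper bounds hold at all earlier ages, with error $o(m)$. Young barriers are $o(m)$. A busy barrier before time $e^\ell$, with $\ell\in\mathcal W$, is at most $\ell+R_-(\ell)+o(m)$, which is below $R(\ell)$ by (5).

Let *epoch* $k$ consist of the stints beginning in $[e^k,e^{k+1})$, and let $B_k$ be the record at its start. By Lemma 1(c), each epoch spans a time of order $e^k$, so it contains a stint longer than $e^k/m^3$. Hence

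$$B_k\ge R^{S'}(k)-O(q)\quad\text{for the free set }S'\text{ of some stint in epoch }k-1.\tag{13}$$

These bounds and (5) prove (i). Barriers before $t^{c_0}$ are irrelevant by the choice of $c_0$. Eq. (7) then gives, for $\lambda m-3\le k\le2\lambda m+3$,

$$|B_k-R^{S_0}(k)|\le 2V+o(m).\tag{14}$$

This is the barrier estimate in (ii).

### Step 6. Counting the valleys

It suffices to count over whole epochs which approximate $[t,t^2]$ from inside and from outside. We may also restrict to the event that $\Omega_\lambda$ is below a small constant, since otherwise the rate estimate in (ii) is trivial.

*Where records occur.* By (5) and (13), the current record exceeds any busy barrier by at least

$$c\sqrt\lambda\,m-|R_-^S-R_-^{S'}|-o(m).$$

The middle term is at most $\min\{Cm,V\}$. The first bound makes the expression positive for $\lambda$ above a constant, and the second does so for the remaining $\lambda$. Records therefore occur only at calm times and, by the choice of $c_0$, at ages $e^j\ge t^{2c_0}$.

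By (12), a record requires $X\ge R_+(j)-O(q)$. It lies in a block by property 1, and its unit contains no energy record by property 3.

At the start of a unit define the threshold $h=E+B-H_0$, and define $\theta(h)$ by $\Psi'(\theta)=h$. Call the unit a *record unit* if $h\in R_+(\mathcal W)$ and its block maximum $U_+$ exceeds $h$. By the above, these are whp exactly the units containing barrier records. Each raises $B$ by $U_+-h$ and contributes to a single run of barrier records.

By Lemma 3(a), at successive record units $\theta(h)(U_+-h)$ has conditional mean $1+o(1)$ and bounded conditional variance. Since $B=O(m)$, Doob's inequality shows that there are $O(m)$ record units, and that

$$\#\{\text{record units}\}=\sum\theta(h)\,(U_+-h)+o(m).\tag{15}$$

The same holds for any subfamily whose membership is known at the start of the unit.

*Most record units lie in different stints.* For a stint in epoch $k$, put

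$$R_\pm^*=R_\pm(k-q/2),\qquad\Gamma=R_+(k+q/2)+R_-^*=R_+^*+R_-^*+q/\theta_++o(q).$$

By Lemma 3(b), for bounded $u$ the level exceeded by $\pm X$ in a block with probability $De^{-k}m^{1-u}$ is

$$R_\pm^*+uq/\theta_\pm+o(q).\tag{16}$$

A stint has at most $CKe^k/(mD)$ blocks, so it exceeds this level with probability at most $CKm^{-u}$. Values above $R_+^*$ and below $-R_-^*$ must occur in different blocks, by properties 1 and 3, so the two bounds multiply. We use $\theta_+\le\theta_-$ and a finite grid of values of $u$. Outside the events already discarded, each of

$$\max X+\max(-X)\le\Gamma+\epsilon q,\qquad\max(-X)\le R_-^*+q/\theta_-+\epsilon q\tag{17}$$

then fails in the old part of a given stint with probability at most $m^{-1-\epsilon\theta_+/3}$. There are at most $m^2K$ stints, so whp (17) fails in only $o(m/q)$ of them.

For a matching lower bound, fix $\delta>0$ with $7\delta<\epsilon\min_{\mathcal W}\theta_+$. All but $Km^{1-\delta}$ epochs contain at most $m^{1+\delta}$ stints. By Lemma 1(c), such an epoch contains at least $cm/K$ stints longer than $e^km^{-1-2\delta}$.

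Given the past and its length, such a stint reaches the lower level (16) with $u=-3\delta$ in its first half, with probability tending to one. Independently, it reaches the upper level with $u=1-3\delta$ in its second half, with probability at least $cm^{-1+\delta}$. The two events together give a barrier of at least $\Gamma-\epsilon q$. The chance that the first $cm/K$ such stints all fail is at most $e^{-cm^\delta/K}$.

Call epoch $k$ *regular* if all its stints obey (17) and epoch $k-1$ contains such a success. Whp only $o(m/q)$ epochs are irregular. Let $v_k$ be the sum of the bounds from Step 3 on the changes of $R_+$ and $R_-$ during epochs $k-1$ and $k$. Then $\sum_kv_k\le4V$.

In an irregular epoch, $B$ grows by at most $v_k+O(q)$, by (12) and (13). In a regular epoch, $B_k\ge\Gamma-2\epsilon q-v_k$ for each of its stints. Hence $B$ grows by at most $3\epsilon q+v_k$. By (17) and (6), each record unit there has

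$$h\ge R_+^*+q\Big(\frac1{\theta_+}-\frac1{\theta_-}\Big)-3\epsilon q-v_k-o(q)\ge R_+^*+2\epsilon q-v_k .$$

Call a record unit *easy* if $h<R_+^*+\epsilon q$. A regular epoch can contain one only if $v_k>\epsilon q$, and then $B$ grows by at most $4v_k$ in that epoch. Easy units therefore raise $B$ by at most $CV+o(m)$ in total. By (15), their number is at most $C\kappa V+o(m)$.

After a record unit which is not easy, the expected number of later blocks in the same stint exceeding $R_+^*+\epsilon q$ is $o(1)$, by (16). So all but $o(m)$ of these units lie in different stints. They are separated by energy records and mark different valleys. The number of valleys thus differs from (15) by at most $C\kappa V+o(m)$.

*Evaluation.* A record unit which is not easy has $h=R_+(k)+O(q)$. By (7), $|\theta(h)-\theta_+^{S_0}(k)|\le C\kappa\Omega_\lambda+o(1)$. Note that $\kappa V\asymp\kappa R\,\Omega_\lambda\asymp\lambda m\,\Omega_\lambda$. Up to errors of at most $C\lambda m\,\Omega_\lambda+o(m)$, we obtain

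$$n_V(t^2)-n_V(t)\simeq\sum_k\theta_+^{S_0}(k)\,(B_{k+1}-B_k)\simeq\int_{\lambda m}^{2\lambda m}\theta_+^{S_0}\,dR^{S_0}=\lambda m\,\bar\alpha_\lambda.$$

The second step is summation by parts, using (14) and the monotonicity of $\theta_+$. Since $0<\theta_+<\theta_-$, this proves (ii).

### Step 7. Limiting rates, bars and the chain

Eq. (4) gives $\mathbb E\,\Omega_\lambda\le C/\sqrt{1+\lambda}$, which is summable over $\lambda=2^j\ge1$. For $\lambda=2^{-j}\le1$, we have $w(x)\le e^{-cx}$, and each shock belongs to a bounded number of the windows $[t^{c_0},t^3]$. So (4) also bounds the sum over these $\lambda$.

Since $A\le Cm$, we have $\bar\alpha_\lambda=1$ for $\lambda\ge C$. For small $\theta$, $I(\pm\theta)=\frac12\Psi''(0)\theta^2$ up to a relative error $C\theta$. Hence $|\bar\alpha_\lambda-2|\le C\sqrt\lambda$. Together with (ii), this proves (iii).

Now let the cross-section have $W=o(\ln N)$ sites. A full layer of parallel locked bonds has probability at least $c^W=N^{-o(1)}$. Whp such layers cut the bar into autonomous cells of $N^{o(1)}$ sites. The expected number of pairs of warm sites in the same or adjacent cells is at most $N^{1+o(1)}(Tmq)^2\to0$.

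Consider a cell whose warm site has $x_i\le\sqrt m$. As long as it can make another hard flip, the mean wait for one is at most $Ce^{\sqrt m}$. It makes at most $CN^2$ of them, so whp all such cells have finished by time $N^4e^{\sqrt m}\ll t^{c_0}$. The remaining shocks have total weight at most $m^3w(\sqrt m)\to0$. Thus $\Omega_\lambda\to0$.

In the chain, a spin that is not warm flips only to satisfy its stronger bond. In a finished cell, a warm spin is therefore free exactly when both outer bonds are stronger than its own two, and one of its own two is unsatisfied.

When the outer bonds are stronger, each neighbor has copied, along a path of increasing $|J|$, the state of a pair joined by a locally strongest bond. These pairs evolve autonomously, and their final orientations are independent fair signs. The second condition thus holds with probability $\frac12$, independently for different sites.

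The cost is $x_i=2\big||J_{i-1,i}|-|J_{i,i+1}|\big|/T$. Let $f$ and $\bar F$ be the density and the tail of $|J|$. By the law of large numbers, $m^{-1}\sum_{S_0}\delta_{x_i}$ tends to the flat density

$$\rho=\frac12\int_0^\infty f^2\bar F^2\,dJ=\frac1\pi\int_0^\infty e^{-J^2}{\rm erfc}^2\Big(\frac J{\sqrt2}\Big)dJ=\frac{2\arcsin(1/3)}{\pi^{3/2}}.$$

The last integral is $4\sqrt\pi$ times the Gaussian orthant probability with correlations $-1/\sqrt3,\,-1/\sqrt3,\,1/3$.

For a flat density, $A=\pi^2\rho m/12$, and

$$\Psi(\theta)=\frac{A\theta^2}{1-\theta},\qquad I(\theta)=\frac{A\theta^2}{(1-\theta)^2}.$$

Hence $\theta_+=y/(1+y)$, while $\theta_-=y/(1-y)$ for $y<1$ and $\theta_-=\infty$ otherwise. Substituting in (1) and (2) gives (3). This completes the proof of the theorem. ∎

## Conclusions and outlook

The two values observed in Ref. [1] have a common origin in the limit studied here. In a small system the thermal fluctuations reach their lowest state between shocks. Only the top of the barrier can grow, and $\alpha=1$. In a large system the top and the bottom both keep receding, and $\alpha=2$. The control parameter is $\ln t/(NT)$.

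Where Eq. (2) applies, the barrier records are made by free spins, which have no influence on when or where the next shock occurs. At least $cm/K$ shocks occur per unit of $\ln t$, against on average at most two valleys. A logarithmic valley count therefore does not by itself show that barrier records trigger the irreversible events, as was inferred in Ref. [1]. Nor does $\alpha$ count independent regions. The evidence for triggering obtained with an energy lid [15] concerns fixed temperatures and is not addressed here.

The closest earlier argument is the heuristic of Dall and Sibani [2], who treated the barrier as the largest of many thermal fluctuations with an exponential tail. This corresponds to the term $1/\theta_+$ in $R'$. The crossover comes from the additional term $1/\theta_-$. Two-level systems with a flat spectrum are classical in the physics of glasses [16]. Energy records have also been analyzed in the random energy model [17].

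The published simulations use fixed temperatures and Metropolis-type rates, so a comparison can only be qualitative. The slopes $1.17$, $1.37$, $1.58$ and $1.63$ measured for $L=13$, $16$, $20$ and $30$ [3] lie in the predicted range. Eq. (3) also gives a downward curvature of $n_V$ against $\ln t$ which fades with size, as seen in Ref. [2]. For large systems we find a barrier $TB\asymp T^{3/2}N^{1/2}\sqrt{\ln t}$, whereas the empirical fit is $T^{1.8}N^{0.38}$ [1,2].

Several questions remain open. We have proved a law of large numbers for the valleys, but not a Poisson law for their times. On cubes we have not excluded a bounded number of octaves in which avalanches disturb a given fraction of the free spins, although we expect $\Omega_\lambda\to0$ there as well. At fixed temperature the thermal excitations interact, and an extension of Eq. (2) would require control of their joint fluctuations.
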